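\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}[2]{{}_3F_2\!\left(\genfrac{}{}{0pt}{}{#1}{#2};1\right)}
\newcommand{\D}{\mathcal D}
\newcommand{\Sh}{\mathfrak s}

\title{A short proof of Dur\'an's theorem on bispectral dual Hahn
polynomials with continuous parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Dur\'an's theorem on Krall dual Hahn
polynomials with arbitrarily many continuous parameters. It covers the
existence criterion, the determinantal formula, the norms, and the
difference equation with its exact order. The measure turns out to be a
classical dual Hahn measure with its first masses rescaled, and in
suitable Newton bases the classical measure has Laguerre moments.
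\end{abstract}

\section{Introduction and results}

Orthogonal polynomials satisfy a recurrence relation in the degree. If
they also solve an eigenvalue equation in the variable, they are called
bispectral, after Duistermaat and Gr\"unbaum \cite{DG}. For the classical
families this equation has order two. Differential equations of higher
order go back to Krall \cite{Kr}, and their solutions can depend on any
number of continuous parameters \cite{GHH}.

Askey asked for examples with difference equations \cite[p.~418]{BGR}.
Large families were found by Dur\'an and by Dur\'an and de la Iglesia
\cite{D1,DdI,D2}, with only discrete parameters besides the classical
ones. In \cite{D4}, Dur\'an obtained from the dual Hahn polynomials the
first such families with arbitrarily many continuous parameters. Our aim
is to give a short proof of the main result of that paper,
\cite[Theorem~1.1]{D4}.

To state it, fix integers $1\le b\le a\le N$ and real numbers
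$M_0,\dots,M_{b-1}$ different from $0$ and $1$. We use throughout the
abbreviations
\begin{gather*}
\lambda(x)=x(x+a+b+1),\qquad K=N+b,\qquad c=a-b,\\
G=\{b,\dots,a+b-1\},\qquad g'=a+b-1-g .
\end{gather*}
The dual Hahn polynomials $R_n=R_n^{a,b,N}$, the dual Hahn weights
$\rho_{\alpha,\beta,L}$ and the Hahn polynomials $h_n^{\alpha,\beta,L}$
are recalled in Section~\ref{pre}. The measure, called the basic example
in \cite{D4}, is
\begin{align}\label{nu}
\nu={}&\sum_{x=-b}^{-1}\frac{(2x+a+b+1)(N+1-x)_{x+b}}{(N+b+1)_{x+a+1}}
M_{x+b}\,\delta_{\lambda(x)}\\
&+\frac{(N+1)_b^2}{(b+1)_{a-b}}\sum_{x=0}^N
\frac{\rho_{b,a,N}(x)}{\prod_{i=0}^{b-1}(x+a+i+1)(x+b-i)}\,
\delta_{\lambda(x)} .\nonumber
\end{align}
The auxiliary polynomials $W_g$, $g\in G$, are of three kinds.
\begin{enumerate}
\item[(I)] If $b\le g\le g'$, then $W_g=h_g^{-a,-b,-2-N}$.
\item[(II)] If $g'<g\le a-1$, that is,
$\lceil\frac{a+b}2\rceil\le g\le a-1$, then
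\[
W_g(x)=(1-a)_g(N+2)_g\,\frac{\partial}{\partial\epsilon}
\bigl[\varphi_g(\epsilon,x)-\varphi_{g'}(\epsilon,x)\bigr]_{\epsilon=0},
\]
where
\[
\varphi_u(\epsilon,x)=\F{-u,\ -u'-\epsilon,\ -x}{1-a-\epsilon,\ N+2}.
\]
\item[(III)] If $g=a+i$ with $0\le i\le b-1$, then
\begin{align*}
W_g(x)=(-1)^{b+g}(g-b)!\,\Bigl[&g'!\,(-x)_a\,h_i^{a,-b,-2-N-a}(x-a)\\
&+\frac{i!\,(K+1-i)_{2i+c+1}}{M_i-1}\,h_{g'}^{-a,-b,-2-N}(x)\Bigr].
\end{align*}
\end{enumerate}
Let $y_s$ be the column vector $(W_g(-s-1))_{g\in G}$, with $g$
increasing, and set
\begin{align}
\Phi_n&=\det(y_{n-1},\dots,y_{n-a}),\label{phi}\\
q_n(t)&=\det\begin{pmatrix}
\dfrac{(-1)^jR_{n-j}(t)}{(K-n+j+1)_{a-j}}\\[10pt] y_{n-j}
\end{pmatrix}_{j=0,\dots,a}.\label{q}
\end{align}
For $K<n\le K+a$ some denominators in \eqref{q} vanish. For those $n$ we
clear them first, multiplying the top row by $(K-n+1)_a$.

\begin{theorem}[Dur\'an]\label{main}
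The measure $\nu$ has orthogonal polynomials of degrees $0,\dots,K$ if
and only if
\begin{equation}\label{cond}
\Phi_n\ne0,\qquad n=0,\dots,K+1 .
\end{equation}
If so, $q_0,\dots,q_K$ are such polynomials, and
\begin{equation}\label{norm}
\langle q_n,q_n\rangle_\nu=
\frac{K!^2\,\Phi_n\Phi_{n+1}}{(N+a-n)!\,(K-n)!\,(K-n+1)_a^2}.
\end{equation}
Furthermore, let $r=ab+1$ and $\Sh_lf(x)=f(x+l)$. There is an operator
$T=\sum_{l=-r}^rA_l(x)\Sh_l$, with rational coefficients and
$A_{-r},A_r\not\equiv0$, such that
\begin{equation}\label{eig}
T\bigl(q_n(\lambda(x))\bigr)=(\Phi_1+\dots+\Phi_n)\,q_n(\lambda(x)),
\qquad n\ge0 .
\end{equation}
\end{theorem}

In \cite{D4}, orthogonality is deduced from moment identities involving
residues and correction terms at double roots (Lemma~4.1 there). Their
proof adapts an induction from \cite{DdI,D2}. The operator is taken from
the general theorem on $\D$-operators \cite{DdI,D2}, and its order from
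the degree estimates in \cite{D2}. We assume none of these results. From
the theory of special functions we need only the textbook formulas in
Section~\ref{pre}.

The proof is arranged as follows. In Section~\ref{model} we observe that
$\nu$ is a classical measure whose first $b$ masses have been multiplied
by the $M_i$, and we reduce all the integrals we need to one Vandermonde
sum. In Section~\ref{orth} we prove orthogonality. As usual for Geronimus
transforms (see \cite{DGM}), and as in \cite{D4}, the point is that
integration turns the top row of \eqref{q} into a combination of the other
rows. Here this follows from a partial fraction decomposition, which
accounts for all three kinds of $W_g$. In Section~\ref{oper} we construct
$T$. The construction is a compact form of Reach's argument \cite{R}, in
the discrete version due to Iliev (see \cite[Lemma~5.2]{I}), and it leads
to a formula of the type found in \cite[Theorem~3.2]{DdI}. We then read off
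the order by comparing degrees in $n$ in the eigenvalue equation. This
exchange of variable and degree is the duality used in \cite{D3} to study
exceptional Hahn polynomials.

\section{Preliminaries}\label{pre}

We write $\langle f,g\rangle_\mu=\int fg\,d\mu$. Orthogonal polynomials
are required to have nonzero norms.

Let $f_0,\dots,f_m$ be polynomials with distinct degrees $d_i$ and leading
coefficients $\ell_i$. The leading term in $n$ of
$\det(f_i(n-j))_{i,j=0}^m$ is
\begin{equation}\label{cas}
\pm\prod_i\ell_i\prod_{i<j}(d_j-d_i)\;n^{\sum_id_i-\binom{m+1}2},
\end{equation}
with a sign depending only on $m$. To see this, replace the columns by
successive differences. The top coefficients
$\ell_id_i(d_i-1)\cdots(d_i-j+1)$ then give a Vandermonde determinant.

We use the standard transformation (see \cite[Section~3.3]{AAR})
\begin{equation}\label{tr}
\F{-n,\ \alpha,\ \beta}{\gamma,\ \eta}
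=\frac{(\eta-\alpha)_n}{(\eta)_n}\,
\F{-n,\ \alpha,\ \gamma-\beta}{\gamma,\ \alpha-\eta-n+1}.
\end{equation}
It follows by inserting
$\frac{(\beta)_k}{(\gamma)_k}=\sum_j\frac{(-k)_j(\gamma-\beta)_j}{j!(\gamma)_j}$
on the left and summing over $k$ by the Chu--Vandermonde formula. Applied
twice, it gives
\begin{equation}\label{tr2}
\F{-n,\ \alpha,\ \beta}{\gamma,\ \eta}
=\frac{(\gamma+\eta-\alpha-\beta)_n}{(\eta)_n}\,
\F{-n,\ \gamma-\alpha,\ \gamma-\beta}{\gamma,\ \gamma+\eta-\alpha-\beta}.
\end{equation}

\subsection{Dual Hahn and Hahn polynomials}

With the normalizations of \cite{D4},
\begin{align*}
R_n(\lambda(x))&=\frac{(a+1)_n(-N)_n}{n!}\,\F{-n,\ -x,\ x+a+b+1}{a+1,\ -N},\\
h_n^{\alpha,\beta,L}(x)&=(\alpha+1)_n(-L)_n\,
\F{-n,\ n+\alpha+\beta+1,\ -x}{\alpha+1,\ -L},\\
\rho_{\alpha,\beta,L}(x)&=\frac{(2x+\alpha+\beta+1)(\alpha+1)_x(-L)_x\,L!}
{(-1)^x(x+\alpha+\beta+1)_{L+1}(\beta+1)_x\,x!}.
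\end{align*}
The series stop at the term of index $n$, and the prefactors cancel the
lower parameters. Thus $R_n(t)$ is a polynomial in $t$ and $N$, with
leading term $t^n/n!$ in $t$. We put $R_n=0$ for $n<0$.

We need two facts from \cite[Section~9.6]{KLS}. The first is a case of
the orthogonality relation: for $\alpha,\beta>-1$ and integers
$0\le n\le L$,
\begin{equation}\label{cl}
\sum_{x=0}^L\rho_{\alpha,\beta,L}(x)\,
\F{-n,\ -x,\ x+\alpha+\beta+1}{\alpha+1,\ -L}
=\binom{\beta+L}{L}^{-1}\delta_{n,0}.
\end{equation}
The second is the difference equation. Put $x^*=-x-a-b-1$, so that
$\lambda(x^*)=\lambda(x)$. For a rational function $B$ let
\[
L_B=B(x)(\Sh_1-\Sh_0)+B(x^*)(\Sh_{-1}-\Sh_0),
\]
and set
\[
d(x)=\frac{(x+a+1)(x-N)}{(2x+a+b+1)(2x+a+b+2)},\qquad
\Gamma=L_{(x+a+b+1)d}.
\]
Difference operators act on a polynomial $f(t)$ through $f(\lambda(x))$.
Then
\begin{equation}\label{gam}
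\Gamma R_n=nR_n .
\end{equation}
This identity is polynomial in $N$, so it holds for all real $N$ and all
$n\ge0$.

\section{Rearranging the pieces}\label{model}

Put $t_j=\lambda(j-b)$ for any real $j$. Then
\begin{equation}\label{diff}
t_k-t_j=(k-j)(k+j+c+1).
\end{equation}
We begin with the measure. In
\[
\rho_{b,a,N}(x)=\frac{a!\,N!^2\,(2x+a+b+1)}{b!\,(N-x)!\,(N+x+a+b+1)!}
\cdot\frac{(x+b)!\,(x+a+b)!}{x!\,(x+a)!},
\]
the last fraction equals the product over $i$ in \eqref{nu}. Putting
$j=x+b$ in both sums of \eqref{nu}, we therefore get
\begin{equation}\label{split}
\nu=\mu+\sum_{i=0}^{b-1}(M_i-1)w_i\,\delta_{t_i},\qquad
\mu=\sum_{j=0}^Kw_j\,\delta_{t_j},
\end{equation}
where
\[
w_j=\frac{K!^2\,(2j+c+1)}{(K-j)!\,(K+j+c+1)!}=\frac{\rho_{0,c,K}(j)}{c!}.
\]
So $\mu$ is, up to a translation and a constant factor, a dual Hahn
measure.

Next we rewrite the polynomials. For $0\le k,s\le K$ define
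\[
e_k(t)=\frac{\prod_{j=0}^{k-1}(t_j-t)}{k!\,(-K)_k},\qquad
p_s=\sum_{k=0}^s(-1)^k\binom{s+a}{a+k}e_k ,
\]
and let $p_s=0$ for $s<0$. We have
\begin{equation}\label{hyp}
e_k(\lambda(x))=\frac{(-x-b)_k(x+a+1)_k}{k!\,(-K)_k},\qquad
(-1)^k\binom{s+a}{a+k}=\frac{(s+1)_a(-s)_k}{a!\,(a+1)_k}.
\end{equation}
Hence \eqref{tr2}, applied for generic $N$ and extended by continuity,
says that
\begin{equation}\label{Rp}
R_s=(-K)_s\,p_s .
\end{equation}
If $v_s$ denotes the column with top entry $p_s$ followed by $y_s$, then
\eqref{q} becomes
\begin{equation}\label{Q}
(K-n+1)_a\,q_n=(-K)_n\,Q_n,\qquad Q_n=\det(v_n,v_{n-1},\dots,v_{n-a}).
\end{equation}
For integers $0\le i\le K$ and $-a\le s\le K$, the vanishing of $e_k(t_i)$
for $k>i$ gives
\begin{equation}\label{E}
p_s(t_i)=E_i(s),\qquad\text{where}\quad
E_i(s)=\sum_{k=0}^i(-1)^k\binom{s+a}{a+k}e_k(t_i).
\end{equation}
Here $E_i$ is a polynomial in $s$ with leading term
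\begin{equation}\label{lE}
\frac{(i+c+1)_i}{(a+i)!\,(-K)_i}\,s^{a+i}.
\end{equation}

If $e_k$ is replaced by $u^k/k!$, then $p_s$ becomes the Laguerre
polynomial $L_s^{(a)}(u)$. (An analytic correspondence between Laguerre
and continuous dual Hahn polynomials appears in \cite{Ko}.) The next lemma
shows that $\mu$ likewise behaves as $e^{-u}du$. Put
\[
\pi_m(t)=\prod_{j=1}^m(t-t_{-j}),\qquad
\kappa_m=\frac{K!\,m!}{(N+a-m)!}.
\]

\begin{lemma}\label{mom}
For $0\le k,m,s\le K$,
\[
\langle e_k,\pi_m\rangle_\mu=\kappa_m\binom{k+m}{k},\qquad
\langle p_s,\pi_m\rangle_\mu=\kappa_m\binom{s+a-m-1}{s}.
\]
\end{lemma}

\begin{proof}
Formula \eqref{cl} with parameters $0,c,K$ reads
\[
\sum_{k=0}^n(-1)^k\binom nk\langle e_k,1\rangle_\mu=\kappa_0\,\delta_{n,0},
\qquad 0\le n\le K .
\]
Hence $\langle e_k,1\rangle_\mu=\kappa_0$ for every $k$, which is the first
identity for $m=0$. By \eqref{diff},
\[
(t-t_{-m-1})e_k=(k+m+1)(k-m+c)\,e_k+(k+1)(K-k)\,e_{k+1}.
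\]
For $k=K$ this holds on the support of $\mu$, with the last term omitted.
So the first identity for $m$ implies
\[
\langle e_k,\pi_{m+1}\rangle_\mu
=\kappa_m(K+c-m)(k+m+1)\binom{k+m}k=\kappa_{m+1}\binom{k+m+1}k .
\]
The second identity is now the Vandermonde sum
$\sum_k\binom{s+a}{s-k}\binom{-m-1}{k}=\binom{s+a-m-1}s$.
\end{proof}

\section{Orthogonality for the basic example}\label{orth}

All that we need to know about the $W_g$ is contained in the following
lemma. Its proof closes this section.

\begin{lemma}\label{key}
Each $W_g$, $g\in G$, has degree $g$. For $0\le m\le K$ there is a linear
combination $Y_m(s)$ of the polynomials $W_g(-s-1)$, $g\in G$, such that
\begin{equation}\label{keyid}
\langle p_s,\pi_m\rangle_\nu=Y_m(s)+(-1)^s\kappa_m\,\delta_{s,m-a},
\qquad m-a\le s\le K .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}: orthogonality]
There are two steps.

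\medskip\noindent
\textit{Step 1. Condition \eqref{cond} is sufficient, and \eqref{norm} holds.}

Let $0\le m\le n\le K$. Integrate the top row of $Q_n$ against $\pi_m$
and use \eqref{keyid}. The values of $Y_m$ form a combination of the other
rows and can be removed. What remains of the top row is zero if $m<n$, and
is $(0,\dots,0,(-1)^{n-a}\kappa_n)$ if $m=n$. Thus
\[
\langle Q_n,\pi_m\rangle_\nu=(-1)^n\kappa_n\Phi_{n+1}\,\delta_{m,n}.
\]
Since $\pi_m$ is monic of degree $m$, the polynomial $q_n$ is orthogonal
to all polynomials of degree less than $n$. The coefficient of $t^n$ in
$q_n$ is $\Phi_n/(n!\,(K-n+1)_a)$. By \eqref{Q},
\[
\langle q_n,q_n\rangle_\nu=\frac{\Phi_n}{n!\,(K-n+1)_a}\cdot
\frac{K!}{(K-n)!\,(K-n+1)_a}\cdot\kappa_n\Phi_{n+1},
\]
which is \eqref{norm}. So far we have not used \eqref{cond}. Under that
condition, $q_n$ has degree $n$ and nonzero norm.

\medskip\noindent
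\textit{Step 2. Condition \eqref{cond} is necessary.}

For $0\le m<a$, \eqref{keyid} gives $Y_m(m-a)\ne0$, and $Y_m(s)=0$ for
$m-a<s<0$. The matrix $(Y_m(s))$, $0\le m<a$, $-a\le s<0$, is therefore
triangular and invertible. Its rows are combinations of those of
$(y_{-a},\dots,y_{-1})$, so $\Phi_0\ne0$.

Now suppose that $\nu$ has orthogonal polynomials, and that $\Phi_n\ne0$
for some $n\le K$. By Step~1, $q_n$ is a nonzero multiple of the $n$-th
one. Its norm is then nonzero, and \eqref{norm} gives $\Phi_{n+1}\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Write $\theta_z=t_{z-a}$ and $P=\pi_a$. By \eqref{diff},
$\theta_l-\theta_z=(l-z)(l-z')$. In particular $\theta_z=\theta_{z'}$, and
\[
P(t)=\prod_{l=0}^{a-1}(t-\theta_l)=\prod_{g\in G}(t-\theta_g).
\]
The roots $\theta_g$ with $g$ of kind (II) are double, and all other roots
are simple. The points $t_i=\theta_{a+i}$, $0\le i<b$, where $\nu$ differs
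from $\mu$, are among the simple roots.

If $m\ge a$, then $P$ divides $\pi_m$. By \eqref{split} and
Lemma~\ref{mom},
$\langle p_s,\pi_m\rangle_\nu=(-1)^s\kappa_m\binom{m-a}s$, so
\eqref{keyid} holds with $Y_m=0$.

On polynomials of degree less than $a$, define linear maps $Z$ and $Y$ by
\begin{align*}
Z[\pi_{a-1-k}](s)&=\kappa_{a-1-k}\,\frac{(s+1)_k}{k!},\qquad 0\le k<a,\\
Y[f]&=Z[f]+\sum_{i=0}^{b-1}(M_i-1)\,w_i\,f(t_i)\,E_i .
\end{align*}
For $m<a$, \eqref{keyid} holds with $Y_m=Y[\pi_m]$. For $s\ge0$ this
follows from \eqref{split}, \eqref{E} and Lemma~\ref{mom}. For
$m-a\le s<0$, put $k=a-1-m$. Then $p_s$ and all $E_i(s)$ vanish, while
$(s+1)_k/k!$ is $0$ for $s>m-a$ and $-(-1)^s$ for $s=m-a$.

Let $F_g=P/(t-\theta_g)^2$ if $g$ is of kind (II), and
$F_g=P/(t-\theta_g)$ otherwise. By partial fractions, the $F_g$, $g\in G$,
are a basis of the polynomials of degree less than $a$. It remains to show
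that $W_g(-s-1)$ has degree $g$ and is a nonzero multiple of $Y[F_g](s)$.
For $0\le i<b$ we have $F_g(t_i)=0$ unless $g=a+i$, so $Y[F_g]=Z[F_g]$ for
kinds (I) and (II).

One formula computes every $Z[F_g]$. Telescoping gives
\[
f_z(t):=\frac{P(t)-P(\theta_z)}{t-\theta_z}
=\sum_{k=0}^{a-1}\pi_{a-1-k}(t)\prod_{l=0}^{k-1}(\theta_z-\theta_l).
\]
The last product is $(-1)^k(-z)_k(-z')_k$, and
$\kappa_{a-1-k}=\dfrac{(-1)^k\kappa_{a-1}}{(1-a)_k(N+2)_k}$. Hence
\begin{equation}\label{H}
Z[f_z]=\kappa_{a-1}H_z,\qquad
H_z(s)=\sum_{k=0}^{a-1}\frac{(-z)_k(-z')_k(s+1)_k}{k!\,(1-a)_k(N+2)_k}.
\end{equation}
Clearly $H_z=H_{z'}$, and by the definition of the Hahn polynomials
\begin{equation}\label{hH}
h_u^{-a,-b,-2-N}(-s-1)=(1-a)_u(N+2)_u\,H_u(s),\qquad u=0,\dots,a-1 .
\end{equation}

\smallskip\noindent
\textit{Kind} (I). Here $F_g=f_g$, so \eqref{H} and \eqref{hH} give the
proportionality. The degree is $g$ because $(-g)_g(-g')_g\ne0$.

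\smallskip\noindent
\textit{Kind} (II). Since $\theta_g$ is a double root of $P$, we have
$\partial_zf_z|_{z=g}=(g-g')F_g$. So $Z[F_g]$ is a nonzero multiple of
$\partial_zH_z|_{z=g}$. The $k$-th term of $\varphi_g-\varphi_{g'}$
contains the factor
\[
(-g)_k(-g'-\epsilon)_k-(-g')_k(-g-\epsilon)_k .
\]
At $\epsilon=0$ this factor vanishes and has derivative
$-\partial_z[(-z)_k(-z')_k]_{z=g}$. Consequently
\[
W_g(-s-1)=-(1-a)_g(N+2)_g\,\partial_zH_z(s)\big|_{z=g}.
\]
The degree is $g$, because the zero of $(-z)_k(-z')_k$ at $z=g$ is simple
for $k=g$ and double for $k>g$.

\smallskip\noindent
\textit{Kind} (III). Here $g=a+i$, $g'=b-1-i$ and $F_g=f_g$, so
\[
Y[F_g]=\kappa_{a-1}H_{g'}+(M_i-1)\,w_iF_g(t_i)\,E_i .
\]
By \eqref{diff}, $F_g(t_i)$ is the product of $(i-j)(i+j+c+1)$ over
$-c\le j\le b-1$, $j\ne i$. This gives
\[
w_iF_g(t_i)=\frac{(-1)^{g'}K!^2\,g!\,g'!\,(g-b)!}{i!\,(K-i)!\,(N+g+1)!}.
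\]
Apply \eqref{tr} with
$(n,\alpha,\beta,\gamma,\eta)=(i,\,i+c+1,\,s+a+1,\,a+1,\,N+a+2)$ and
compare with \eqref{hyp} and \eqref{E}. The result is
\[
(s+1)_a\,h_i^{a,-b,-2-N-a}(-s-1-a)=\frac{g!\,K!}{(K-i)!}\,E_i(s).
\]
By \eqref{hH},
\[
(K+1-i)_{2i+c+1}\,h_{g'}^{-a,-b,-2-N}(-s-1)
=\frac{(-1)^{g'}(N+g+1)!}{(g-b)!\,K!}\,\kappa_{a-1}H_{g'}(s).
\]
Substituting these in the definition of $W_g$, we obtain
\[
W_g(-s-1)=\frac{(-1)^{a-1}\,i!\,(N+g+1)!}{(M_i-1)\,K!}\;Y[F_g](s).
\]
The degree is $g$, because $\deg E_i=g>a-1\ge\deg H_{g'}$.
\end{proof}

\section{The difference operator}\label{oper}

In this section the only property of $W_g$ that matters is its degree. We
freeze the polynomials $W_g$, and with them $y_s$ and $\Phi_n$, and we let
$N$ and $K=N+b$ vary over the reals everywhere else. Until the last step
we take $N\notin\mathbb Z$. Then $e_k$ and $p_s$ are defined for all
indices, the $p_s$, $s\ge0$, are a basis of the polynomials, and
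\eqref{Rp}--\eqref{lE} hold with no upper bound on the indices.

By \eqref{cas}, $\Phi_n$ is a polynomial in $n$ of degree
$\sum_{g\in G}g-\binom a2=ab$. Hence
\[
\Lambda(n)=\Phi_1+\dots+\Phi_n
\]
is a polynomial of degree $r=ab+1$. We denote its leading coefficient by
$\Lambda_r$.

\begin{proof}[Proof of Theorem \ref{main}: the difference equation]
There are four steps.

\medskip\noindent
\textit{Step 1. The operator $\D=L_d$ satisfies
$\D p_s=p_0+\dots+p_{s-1}$.}

This is, up to normalization, one of the $\D$-operators of \cite{D2}. In
the basis $e_k$ it is quickly checked. For $u_k(x)=(-x-b)_k(x+a+1)_k$ and
$k\ge1$ we have
\[
u_k(x+1)-u_k(x)=-k(2x+a+b+2)(-x-b)_{k-1}(x+a+2)_{k-1}.
\]
Since $u_k(x^*)=u_k(x)$ and $x-x^*=2x+a+b+1$, it follows that
\begin{align*}
\D u_k&=-k\,\frac{(x-N)(x+a+k)-(x^*-N)(x^*+a+k)}{x-x^*}\,u_{k-1}\\
&=-k(k-1-K)\,u_{k-1}.
\end{align*}
Thus $\D e_k=-e_{k-1}$, and clearly $\D e_0=0$. The claim follows from
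$\binom{s+a}{a+k+1}=\sum_{m=0}^{s-1}\binom{m+a}{a+k}$.

\medskip\noindent
\textit{Step 2. Construction of $T$.}

Let $\omega_k(v)=\det(v,v_{k-1},\dots,v_{k-a})$, and define a linear map
on polynomials by
\[
Tp_s=\sum_{k=1}^s\omega_k(v_s),\qquad s\ge0 .
\]
Since $\omega_k(v_s)=0$ for $s<k\le s+a$, we have
\[
Tp_s=\sum_{k=1}^n\omega_k(v_s)\qquad\text{for } n\ge0,\quad n-a\le s\le n
\]
(for $s<0$ both sides vanish). Expand $Q_n$ along its top row as
$Q_n=\sum_{s=n-a}^n\zeta_sp_s$. The cofactors satisfy
$\sum_s\zeta_sy_s=0$, so $\sum_s\zeta_sv_s=(Q_n,0,\dots,0)^{\mathsf T}$.
Therefore
\begin{equation}\label{TQ}
TQ_n=\sum_{k=1}^n\omega_k\Bigl(\sum_s\zeta_sv_s\Bigr)=\Lambda(n)\,Q_n,
\qquad n\ge0 .
\end{equation}

To see that $T$ is a difference operator, expand along the top row:
\[
\omega_k(v_s)=\Phi_k\,p_s+\sum_{j=1}^aC_j(s,k)\,p_{k-j}.
\]
The cofactor $C_j(s,k)$ is a polynomial in $s$ and $k$. It vanishes for
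$s<k<s+j$, since it then contains the column $y_s$ twice. So the sum of
the $j$-th terms over $1\le k\le s$ may be extended up to $k=s+j-1$.
Putting $m=k-j$, we get
\[
Tp_s=\Lambda(s)\,p_s+\sum_{m=0}^{s-1}\Bigl(\sum_{j=1}^aC_j(s,m+j)\Bigr)p_m .
\]
Write the polynomial in parentheses as
$\sum\xi_{\alpha\beta}s^\alpha m^\beta$. By \eqref{gam} and Step~1,
\begin{equation}\label{T}
T=\Lambda(\Gamma)+\sum_{\alpha,\beta}\xi_{\alpha\beta}\,
\Gamma^\beta\,\D\,\Gamma^\alpha .
\end{equation}
From now on $T$ denotes the difference operator on the right. It is a
finite sum $\sum_lA_l(x)\Sh_l$, in which each $A_l$ is a polynomial in $N$
with coefficients rational in $x$. Both $\Gamma$ and $\D$ commute with the
substitution $x\mapsto x^*$. Hence so does $T$, and
\begin{equation}\label{sym}
A_{-l}(x)=A_l(x^*).
\end{equation}

\medskip\noindent
\textit{Step 3. The order of $T$.}

Let $j\ge b$ be an integer. By \eqref{E}, $Q_n(t_j)$ is the Casorati
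determinant of polynomials of the distinct degrees $a+j,b,\dots,a+b-1$. By
\eqref{cas} and \eqref{lE}, it is a polynomial in $n$ with leading term
\[
\frac{\gamma_j}{(-K)_j}\,n^{ab+j},
\]
where $\gamma_j\ne0$ does not depend on $N$. For large $j$, evaluate
\eqref{TQ} at $x=j-b$:
\[
\sum_lA_l(j-b)\,Q_n(t_{j+l})=\Lambda(n)\,Q_n(t_j),\qquad n\ge0 .
\]
As a polynomial in $n$, $Q_n(t_{j+l})$ has degree $ab+j+l$, and the right
side has degree $ab+j+r$. Comparing leading terms, we find
\begin{equation}\label{top}
A_l(j-b)=0\quad(l>r),\qquad
A_r(j-b)=\Lambda_r\,\frac{\gamma_j}{\gamma_{j+r}}\,(j-K)_r .
\end{equation}
How large $j$ must be does not depend on $N$: we only need $j-b$ to avoid
the poles of the $A_l$, and $j+l\ge b$ for the shifts occurring in
\eqref{T}.

\medskip\noindent
\textit{Step 4. Return to the integer $N$.}

By \eqref{Q} and \eqref{TQ}, $\hat q_n=(K-n+1)_a\,q_n$ satisfies
$T\hat q_n=\Lambda(n)\hat q_n$. The top row of the determinant $\hat q_n$
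has entries $(-1)^j(K-n+1)_jR_{n-j}$, which are polynomials in $N$. So
this equation, like \eqref{sym} and \eqref{top}, is a polynomial identity
in $N$, and all three hold at the integer $N$ of the theorem. This proves
\eqref{eig}. Finally, \eqref{top} holds for all large $j$, and
$(j-K)_r\ne0$ for $j>K$. Hence $A_l\equiv0$ for $l>r$ and
$A_r\not\equiv0$. By \eqref{sym}, also $A_l\equiv0$ for $l<-r$ and
$A_{-r}\not\equiv0$.
\end{proof}

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 39A70.

\noindent\textit{Key words and phrases}: Bispectral polynomials. Dual Hahn
polynomials. Casorati determinants.

\end{document}
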